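\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Sym}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Counting $\lambda$-stable orbits]{Counting $\lambda$-stable periodic billiard orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic billiard orbit in a polygon is $\lambda$-stable if it is a limit, as $\lambda\to1$, of periodic orbits of the pinball billiards which multiply the angle of reflection by $\lambda$. Gaiv\~ao and Troubetzkoy proved that a rational polygon with algebraic vertices has finitely many $\lambda$-stable cylinders. We prove that every $d$-gon with angles in $\frac{\pi}{N}\Zz$ has at most $C_dN$ of them, whatever its side lengths, and that the order $N$ is optimal for every $d$. Finiteness does not extend to all polygons: it fails for almost every isosceles triangle and, for every $d\ge3$, for the generic symmetric $d$-gon. We also construct a polygon with no $\lambda$-stable orbit, and an orbit of even period which is both stable and $\lambda$-stable. This answers the three questions asked by Gaiv\~ao and Troubetzkoy.
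\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a pinball billiard \cite{MPS} a particle moves along straight lines inside a table, and at each collision the angle of reflection, measured from the normal, is multiplied by a constant $\lambda>0$. The value $\lambda=1$ gives the ordinary billiard. In a polygon, ordinary periodic orbits come in cylinders of parallel orbits, and one can ask which of them survive when $\lambda$ moves away from $1$. Gaiv\~ao and Troubetzkoy \cite{GT} call the survivors \emph{$\lambda$-stable}. One of their motivations was the existence problem for periodic orbits in polygons, a solution of which has recently been announced by Forni \cite{Forni}.

The main finiteness theorem of \cite{GT} says that a polygon has finitely many $\lambda$-stable cylinders if its angles are rational multiples of $\pi$ and its vertices have algebraic coordinates. The bound that comes from the proof depends on the algebraic degree of the coordinates. Three questions are left open in \cite[Section 4]{GT}: whether a polygon can have infinitely many $\lambda$-stable cylinders, whether it can have none, and whether a $\lambda$-stable orbit of even period can be stable in the sense of Galperin, Stepin and Vorobets \cite{GSV}. We know of no later work on these questions.

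In this paper we remove the hypothesis on the vertices and find the order of growth of the best bound. If the angles of a $d$-gon are multiples of $\pi/N$, then it has at most $C_dN$ $\lambda$-stable cylinders, and for no $d$ can this be improved to $o(N)$. The hypothesis on the angles cannot be removed. For every $d\geq3$ there are convex $d$-gons with infinitely many $\lambda$-stable cylinders; the isosceles triangle with an apex angle of one radian is an example. The other two questions also have positive answers.

The upper bound combines the necessary condition of \cite{GT} with Mann's method for vanishing sums of roots of unity \cite{Mann,DZ}. The lower bounds come from perpendicular orbits through the centre of a symmetric polygon. The closest earlier work on such orbits concerns right triangles. Cipra, Hanson and Kolan \cite{CHK} proved that almost every perpendicular orbit in a right triangle is periodic, and observed numerically that the middle orbit of each strip hits the right angle. Troubetzkoy \cite{T1} studied this symmetry for irrational right triangles with smallest angle in $(\pi/6,\pi/4)$, and his statements include that there are infinitely many such strips; see \cite{T2} for other angles. The geometric picture behind our result on isosceles triangles is therefore due to these authors, although we do not use their statements. Related orbits in right and isosceles triangles appear in \cite{GZ,Hooper,HS}. Our main new tool is Proposition~\ref{prop:centres}, a homological argument which works for any number of sides.

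Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:conditions} contains necessary conditions and sufficient conditions for $\lambda$-stability. The main results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polygonal billiards}

Let $P\subset\Cc$ be a simply connected $d$-gon, not necessarily convex. A collision has coordinates $(s,\theta)$, where $s$ is arc length on $\partial P$ and $\theta\in(-\pi/2,\pi/2)$ is the oriented angle from the inward normal to the outgoing velocity. The billiard map $\Phi(s,\theta)=(\bar s,\bar\theta)$ satisfies
\begin{equation}\label{eq:map}
\bar\theta=\beta-\theta,\qquad
D\Phi=-\begin{pmatrix}\cos\theta/\cos\bar\theta&*\\0&1\end{pmatrix},
\end{equation}
where $\beta$ is locally constant and equals, up to sign and modulo $\pi$, the angle between the two sides involved (see \cite[Section 2.1]{GT}).

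Periodic orbits avoid the vertices by definition. The \emph{itinerary} of an orbit is the sequence of sides that it hits. The periodic orbits with a given itinerary form an open strip of parallel orbits, called a \emph{periodic cylinder}.

We call $P$ \emph{rational} if its angles lie in $\frac\pi N\Zz$ for some positive integer $N$. The least such $N$ is denoted by $N(P)$.

\subsection{Unfolding}\label{sec:unfolding}

We need a version of the usual unfolding \cite{MT} which takes symmetries into account. Let $K$ be a polygon, and let $\Gamma$ be a finite group of linear isometries which preserves $K$ and acts freely on the set of its sides. For a side $e$, let $r_e$ be the linear reflection with axis parallel to $e$. Let $G$ be the group generated by $\Gamma$ and the $r_e$. Define $M=M(K,\Gamma)$ as the quotient of $G\times K$ by the relations
$$
(g\gamma,x)\sim(g,\gamma x)\quad(\gamma\in\Gamma),\qquad (gr_e,x)\sim(g,x)\quad(x\in e).
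$$
This is a connected translation surface, with one \emph{cell} $gK$ for each coset $g\Gamma$. The sides of the cells are the \emph{edges} of $M$. The group $G$ acts on $M$ by left multiplication, and $g$ acts with derivative $g$.

Let $\Sigma\subset M$ be the set of vertices. We treat all its points as singular, so geodesics and cylinders avoid $\Sigma$. Cylinders are open and maximal. Each is bounded by finitely many \emph{saddle connections}, that is, geodesic segments with both ends in $\Sigma$. Every closed geodesic or saddle connection is equal in $H_1(M,\Sigma)$ to an integer combination of edges. Its \emph{holonomy} $\int dz$ is the same combination of the edge vectors.

\subsection{Pinball billiard map and $\lambda$-stability}

The pinball billiard map is $\Phi_\lambda(s,\theta)=(\bar s,\lambda\bar\theta)$. It commutes with every isometry of $P$.

\begin{defn}[\cite{GT}]
A periodic orbit $q$ of $\Phi$ is $\lambda$-stable if, for some sequence $\lambda\nearrow1$ and for some sequence $\lambda\searrow1$, there are periodic orbits $q_\lambda$ of $\Phi_\lambda$ which have the itinerary of $q$ and converge to $q$. A periodic cylinder is $\lambda$-stable if it contains a $\lambda$-stable orbit.
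\end{defn}

A periodic orbit is \emph{stable} if it persists under all small deformations of $P$. By \cite{GSV}, an orbit of even period is stable if and only if each side occurs equally often at the even and at the odd places of one period of its itinerary.

\section{Conditions for $\lambda$-stability}\label{sec:conditions}

\subsection{Necessary conditions}

The first lemma is contained in \cite[Section 3.1]{GT}. We include a short proof.

\begin{lemma}\label{lem:angles}
In a rational polygon, the angles of a $\lambda$-stable orbit are rational multiples of $\pi$.
\end{lemma}

\begin{proof}
Let $n$ be an even period of the orbit and let $\theta_k$ be its angles. Put $N=N(P)$. The numbers $\beta_k=\theta_k+\theta_{k+1}$ lie in $\frac\pi N\Zz$, and $\sum_{k=0}^{n-1}(-1)^k\beta_k=0$. The angles $\theta_k'$ of $q_\lambda$ satisfy $\theta'_{k+1}=\lambda(\beta_k-\theta'_k)$. Taking the alternating sum gives $(\lambda-1)\sum(-1)^k\theta'_k=0$, so in the limit $\sum(-1)^k\theta_k=0$. Each term is congruent to $\theta_0$ modulo $\pi/N$. Hence $n\theta_0\in\frac\pi N\Zz$.
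\end{proof}

\begin{lemma}\label{lem:legs}
Let $q$ be an orbit of period four which leaves one side perpendicularly, is reflected obliquely at a point $Q$, and then hits another side perpendicularly. If $q$ is $\lambda$-stable, then its two segments issuing from $Q$ have the same length.
\end{lemma}

\begin{proof}
Let $\ell_1,\ell_2,\ell_3$ be the lines containing the three sides, with $Q\in\ell_2$. The reflection in the normal to $\ell_2$ at $Q$ maps $\ell_1$ to a line parallel to $\ell_3$, and these lines are not parallel to $\ell_2$. By sliding the mirror along $\ell_2$ we get a reflection $\tau$ which preserves $\ell_2$ and exchanges $\ell_1$ and $\ell_3$, together with their inward normals.

Fix $\lambda\neq1$ close to $1$. Consider closed pinball trajectories which hit the lines $\ell_1,\ell_2,\ell_3,\ell_2$ in turn, with angles close to those of $q$. There is at most one. Indeed, by \eqref{eq:map} the return map for the angle is affine with slope $\lambda^4\ne1$, so the angles are determined. The return map for the position is then affine with slope $\prod_k\cos(\lambda\bar\theta_k)/\cos\bar\theta_k$. This is not $1$, because all factors lie on the same side of $1$ and not all $\bar\theta_k$ vanish.

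Both $q_\lambda$ and $\tau q_\lambda$ are such trajectories, so they coincide. In the limit $\tau Q=Q$. Thus $Q$ is equidistant from $\ell_1$ and $\ell_3$.
\end{proof}

\subsection{Sufficient conditions}

Orbits of odd period are $\lambda$-stable \cite[Section 2.3]{GT}. The same argument works modulo a symmetry.

\begin{lemma}\label{lem:symmetry}
Let $\tau$ be an isometry of $P$ and let $p=(s,\theta)$ satisfy $\Phi^n(p)=\tau p$. If $(-1)^n\det\tau=-1$, then the orbit of $p$ is periodic and $\lambda$-stable.
\end{lemma}

\begin{proof}
In the coordinates $(s,\theta)$ the derivative of $\tau$ is $\det\tau$ times the identity. By \eqref{eq:map}, the derivative of $\tau^{-1}\Phi^n$ at its fixed point $p$ is triangular with both diagonal entries equal to $-1$. By the implicit function theorem, $\tau^{-1}\Phi_\lambda^n$ has a fixed point $p_\lambda$ for all $\lambda$ near $1$, and $p_\lambda\to p$. Since $\tau$ has finite order and commutes with $\Phi_\lambda$, the point $p_\lambda$ is periodic. For $\lambda$ near $1$ it has the itinerary of $p$.
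\end{proof}

We define the space $\Sym_d$ of \emph{symmetric} $d$-gons as follows. For even $d$, it consists of the centrally symmetric $d$-gons, and the \emph{centre} is the centre of symmetry. For odd $d$, it consists of the $d$-gons with a chosen axis of symmetry. The axis passes through a vertex and bisects a side, called the \emph{base}, and the \emph{centre} is the midpoint of the base. Thus $\Sym_3$ consists of the isosceles triangles and $\Sym_4$ of the parallelograms. With the topology given by the vertices, $\Sym_d$ is a manifold, and the convex polygons contain a nonempty open subset of it.

\begin{defn}
A spoke of $P\in\Sym_d$ is a finite billiard trajectory which starts at the centre, avoids the vertices, and ends by meeting at a right angle either a side or, for odd $d$, the axis. For odd $d$ we require that its initial direction is neither parallel nor perpendicular to the base.
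\end{defn}

\begin{proposition}\label{prop:spoke}
Every spoke is part of a $\lambda$-stable periodic orbit. If the spoke ends on the axis, then this orbit has odd period. The spoke and the orbit persist, with the same itineraries, under small deformations of $P$ in $\Sym_d$.
\end{proposition}

\begin{proof}
Let $\tau$ be the symmetry of $P$. Let $q(t)$, $0\le t\le T$, be the spoke, with $k$ collisions in $0<t<T$. Its continuation through the centre satisfies $q(-t)=\tau q(t)$.

If the spoke ends on a side, then $q(T+t)=q(T-t)$, so $q(t+2T)=\tau q(t)$. The number of collisions in $(-T,T]$ is $2k+1$ for even $d$, when $\det\tau=1$, and $2k+2$ for odd $d$, when $\det\tau=-1$. In both cases Lemma~\ref{lem:symmetry} applies. If the spoke ends on the axis, then $q(T+t)=\tau q(T-t)$, so $q(t+2T)=q(t)$. There are $2k+1$ collisions in $(-T,T]$, and Lemma~\ref{lem:symmetry} applies with the identity as isometry.

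When unfolded, the spoke is the perpendicular from the centre to a copy of a side or of the axis. It crosses the intermediate sides transversally at interior points, and its foot is an interior point of that copy. These conditions are open.
\end{proof}

\section{Main results}\label{sec:results}

The theorems of this section are proved in Section~\ref{sec:proofs}. Let $\Delta$ be the product of the primes $p\le2^d$, and put $C_d=2(d-2)3^{d-1}\Delta$.

\begin{theorem}\label{thm:upper}
Every rational $d$-gon $P$ has at most $C_d\,N(P)$ $\lambda$-stable periodic cylinders.
\end{theorem}

We have not tried to optimize $C_d$. The dependence on $N(P)$ is optimal.

\begin{theorem}\label{thm:lower}
Let $d\geq3$ and let $\mathcal U\subset\Sym_d$ be open and nonempty. For every sufficiently large power of two $N$, there is a rational polygon $P\in\mathcal U$ with $N(P)=N$ whose spokes lie in at least $N/32$ different periodic cylinders. These cylinders are $\lambda$-stable.
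\end{theorem}

Consequently, for every $d$ and all large $N$, the largest number of $\lambda$-stable cylinders of a rational $d$-gon with $N(P)\le N$ lies between $N/64$ and $C_dN$.

\begin{corollary}\label{cor:generic}
For every $d\ge3$, the polygons with infinitely many $\lambda$-stable periodic cylinders contain a dense $G_\delta$ subset of $\Sym_d$. In particular there are convex $d$-gons with this property.
\end{corollary}

\begin{proof}
Let $\mathcal O_k$ be the set of $P\in\Sym_d$ whose spokes give periodic orbits with at least $k$ different itineraries. It is open by Proposition~\ref{prop:spoke} and dense by Theorem~\ref{thm:lower}. By Baire's theorem, $\bigcap_k\mathcal O_k$ is a dense $G_\delta$.
\end{proof}

For $d=3$ and $d=4$ there is an explicit condition, which holds almost everywhere. For $d=3$ it excludes only countably many angles.

\begin{theorem}[Isosceles triangles and parallelograms]\label{thm:explicit}
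\leavevmode
\begin{enumerate}
\item If $\cos\alpha$ is transcendental, then the isosceles triangle with apex angle $\alpha$ has infinitely many periodic orbits of odd period, and hence infinitely many $\lambda$-stable periodic cylinders.
\item If $\cos\alpha$ and $w$ are algebraically independent, then the parallelogram with angle $\alpha$ and sides $1$ and $w$ has infinitely many $\lambda$-stable periodic cylinders.
\end{enumerate}
\end{theorem}

We turn to the opposite extreme. Let $a>3$, and let $x,y,z$ be the distances to the sides of an equilateral triangle of height $2a+2$, so that $x+y+z=2a+2$. Let $P_a$ be the nonagon obtained by removing from the corners of the triangle the three parallelograms
$$
\{x<1,\ y<a\},\qquad\{y<1,\ z<a\},\qquad\{z<1,\ x<a\}.
$$

\begin{theorem}[Nonagon]\label{thm:none}
If $a>3$ is transcendental, then $P_a$ has no $\lambda$-stable periodic orbit.
\end{theorem}

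The last question of \cite{GT} is answered by a short spoke.

\begin{proposition}\label{prop:even}
The isosceles triangle with apex angle $80^\circ$ has an orbit of least period $12$ which is both stable and $\lambda$-stable.
\end{proposition}

\begin{proof}
Put the apex at $0$ and the midpoint of the base at $1$. Unfold twice about the apex, so that the midpoint of the third copy of the base is the point $c$ of the unit circle with argument $160^\circ$. Consider the horizontal segment from $c$ to $1+i\sin20^\circ$. It crosses the rays with arguments $120^\circ$ and $40^\circ$ inside the unit disc, hence at interior points of the unfolded legs. It ends perpendicularly at an interior point of the base, as $\sin20^\circ<\tan40^\circ$. So it is a spoke, and its orbit is $\lambda$-stable. If the legs are labelled $1,2$ and the base $3$, the itinerary of this orbit is $321321312312$. This word has least period $12$, and each letter occurs twice at even and twice at odd places.
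\end{proof}

We have not been able to decide whether Corollary~\ref{cor:generic} remains true in the space of all $d$-gons, nor whether Theorem~\ref{thm:explicit}(1) holds whenever $\alpha/\pi$ is irrational.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $N=N(P)$. Write $\mu_k$ for the group of $k$-th roots of unity, and put $F=\Qq(\mu_N)$. The following lemma and its proof are Mann's \cite{Mann}, with $F$ in place of $\Qq$; see \cite{DZ} for general number fields.

\begin{lemma}\label{lem:mann}
Suppose that $\sum_{i=1}^nc_i\xi_i=0$, where $n\le2^d$, $c_i\in F\setminus\{0\}$ and the $\xi_i$ are roots of unity. If no nonempty proper subsum vanishes, then $\xi_i/\xi_j\in\mu_{N\Delta}$ for all $i,j$.
\end{lemma}

\begin{proof}
We may assume that $\xi_1=1$. Let $D$ be the least multiple of $N$ such that all $\xi_i$ lie in $\mu_D$. Let $p$ be a prime dividing $D/N$, and put $E=\Qq(\mu_{D/p})\supset F$. Group the terms according to the $p$ cosets of $\mu_{D/p}$ in $\mu_D$. By the minimality of $D$ at least two groups are nonempty, so no nonempty group has sum zero.

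If $p^2\mid D$, then representatives of the cosets are linearly independent over $E$, and all groups have sum zero. Hence $p^2\nmid D$. We can then take the elements of $\mu_p$ as representatives, and the only linear relation between them over $E$ is that their sum is zero. If one group were empty, all groups would again have sum zero. Hence $p\le n$. It follows that $D/N$ divides $\Delta$.
\end{proof}

The next lemma eliminates the side lengths. We write $u\cdot e=\sum u_je_j$.

\begin{lemma}\label{lem:cosets}
Let $e\in\Cc^d$. Let $X$ be the set of roots of unity $\eta$ such that $u\cdot e=\eta\,(u'\cdot e)\neq0$ for some $u,u'\in F^d$. Then $X$ is contained in at most $3^{d-1}$ cosets of $\mu_{N\Delta}$.
\end{lemma}

\begin{proof}
For each $\eta\in X$ choose $u,u'$ and put $f_\eta=u-\eta u'\in\Cc^d$, so that $f_\eta\cdot e=0$. Let $f_{\eta_1},\dots,f_{\eta_k}$ be a basis of the complex span of these vectors. Then $k\le d-1$. Put $\Omega=f_{\eta_1}\wedge\dots\wedge f_{\eta_k}$, and $\eta_J=\prod_{j\in J}\eta_j$ for $J\subset\{1,\dots,k\}$. The coordinates of $\Omega$ are $F$-linear combinations of the $\eta_J$.

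Let $\eta\in X$, with its vectors $u,u'$. We have $\Omega\wedge f_\eta=0$. On the other hand $\Omega\wedge u'\ne0$, because $u'\cdot e\ne0$. A nonzero coordinate of the identity $\Omega\wedge u=\eta\,\Omega\wedge u'$ gives
$$
\sum_Jc_J\,\eta_J=\sum_Jc'_J\,\eta\,\eta_J\ne0,\qquad c_J,c_J'\in F.
$$
Move all terms to one side and split them into minimal vanishing subsums. There are at most $2^{k+1}\le2^d$ terms. Since neither side above is zero, some subsum contains a nonzero term from each side. By Lemma~\ref{lem:mann}, $\eta\in(\eta_J/\eta_{J'})\mu_{N\Delta}$ for some $J,J'$. There are at most $3^k$ quotients $\eta_J/\eta_{J'}$.
\end{proof}

Now rotate $P$ so that one side is horizontal. Let $e=(e_1,\dots,e_d)$ be its side vectors, and let $M=M(P,\{1\})$. The group $G$ consists of the maps $z\mapsto\zeta z$ and $z\mapsto\zeta\bar z$ with $\zeta\in\mu_N$, and $\bar e_j\in\mu_Ne_j$. So if $v$ is the holonomy of a closed geodesic of $M$, then both $v$ and $\bar v$ have the form $u\cdot e$ with $u\in F^d$.

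Every periodic cylinder of $P$ lifts to a cylinder of $M$. After applying a rotation in $G$, we may assume that the direction $\varphi$ of the lift lies in $[0,2\pi/N)$. Different periodic cylinders have different oriented lifts. If the cylinder is $\lambda$-stable, then $e^{2i\varphi}=v/\bar v$ is a root of unity by Lemma~\ref{lem:angles}, so it belongs to $X$. Each coset of $\mu_{N\Delta}$ accounts for $2\Delta$ values of $\varphi\in[0,2\pi/N)$. Thus at most $2\cdot3^{d-1}\Delta$ directions occur.

The surface $M$ has $2N$ cells, so the total angle at $\Sigma$ is $2N(d-2)\pi$. Hence at most $(d-2)N$ saddle connections have a given direction. Each cylinder in that direction has one of them on its left boundary, and each of them has at most one cylinder on its right. So there are at most $(d-2)N$ cylinders in each direction, and the theorem follows.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

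Let $P\in\Sym_d$ have centre $0$. For even $d$, let $K=P$ and $\Gamma=\{\pm1\}$. For odd $d$, let $K$ consist of $P$ and its mirror image in the base, glued along the base only, and let $\Gamma$ be generated by the reflections in the base and in the axis. The vertices of $K$ are those of the two copies of $P$. If $P$ is not convex these copies may overlap in the plane, which does not affect the construction of Section~\ref{sec:unfolding}. In both cases $\Gamma$ contains $-1$ and acts freely on the sides of $K$. Let $M=M(K,\Gamma)$.

Let $e_1,\dots,e_m$, where $m=\lfloor d/2\rfloor$, be the vectors of one side from each $\Gamma$-orbit. The stabilizer of $e_j$ in $G$ is $\{1,r_{e_j}\}$. Therefore the edges of $M$ can be listed without repetition as
$$
E_j(v),\qquad 1\le j\le m,\quad v\in Ge_j,
$$
where $E_j(v)$ is oriented with holonomy $v$, and $gE_j(v)=E_j(gv)$ for $g\in G$.

The element $\iota=-1$ of $G$ acts on each cell as the half-turn about its centre, and preserves no edge. So its fixed points in $M\setminus\Sigma$ are the centres of the cells, which we call the \emph{centres} of $M$.

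Let $\rho\in G$ be $r_{e_1}$ for even $d$, and the reflection in the axis for odd $d$. Rotate the plane so that $\rho(z)=\bar z$. Put $\sigma=\iota\rho$ and $H=\{1,\iota,\rho,\sigma\}$. Let $Z$ be the set of fixed points of $\rho$ in $M\setminus\Sigma$. It is a nonempty $H$-invariant union of horizontal segments, which are made of copies of sides of $P$ or of its axis. We use four elementary facts.

\begin{enumerate}
\item[(a)] A vertical geodesic which starts on $Z$ and returns to $Z$ is closed, since its image under $\rho$ closes it up.
\item[(b)] A vertical cylinder contains at most two centres. Indeed, if it contains one, then $\iota$ acts on it as a half-turn, with two fixed points.
\item[(c)] If a vertical cylinder meets $Z$, then $\rho$ acts on it as a reflection, so each of its closed geodesics meets $Z$. If it also contains a centre $x\notin Z$, then the vertical segment from $x$ to $Z$ is the unfolding of a spoke.
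\item[(d)] A periodic cylinder of $P$ unfolds into a cylinder of $M$ which is unique up to the action of $G$. The elements of $G$ which preserve the vertical line are those of $H$. So at most four vertical cylinders correspond to one periodic cylinder of $P$.
\end{enumerate}

We want to show that many centres lie in cylinders which meet $Z$. The only obstacle is that vertical saddle connections might separate them from $Z$. In the spirit of Keane \cite{Keane}, we exclude this by an independence condition on the widths of the edges. Let $T_j$ be the set of positive numbers of the form $\re v$ with $v\in Ge_j$. The condition is:
\begin{equation}\tag{I}\label{eq:I}
\begin{gathered}
\text{the sets $T_1,\dots,T_m$ are disjoint, and}\\
\text{their union is linearly independent over $\Qq$.}
\end{gathered}
\end{equation}
In the next proposition $G$ may be infinite.

\begin{proposition}\label{prop:centres}
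Assume \eqref{eq:I}. Suppose that only finitely many vertical cylinders meet $Z$, and that they cover almost all of $Z$. Then they contain every centre $x\notin Z$.
\end{proposition}

\begin{proof}
Let $U$ be the union of these cylinders, and let $W$ be the union of the finitely many saddle connections on their boundaries. Both sets are $H$-invariant. The set $U\cup W$ is closed in $M\setminus\Sigma$, so it contains $Z$, and $U$ is open and closed in $M\setminus(\Sigma\cup W)$. It is therefore enough to join $x$ to $Z$ by a path which avoids $\Sigma\cup W$.

\smallskip
\emph{Step 1. Put $\Pi=1-\iota+\rho-\sigma$. Then $\Pi\delta=0$ in $H_1(M,\Sigma)$ for every vertical saddle connection $\delta$.}

The chain
$$
\Pi E_j(v)=E_j(v)+E_j(\bar v)-E_j(-v)-E_j(-\bar v)
$$
depends only on $j$ and $t=\re v$. Call it $D_j(t)$. We have $D_j(-t)=-D_j(t)$ and $D_j(0)=0$. Write $\delta=\sum n_{j,v}E_j(v)$ in homology, and for $t\in T_j$ put
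$$
k_{j,t}=\sum_{\re v=t}n_{j,v}-\sum_{\re v=-t}n_{j,v}.
$$
Then $\Pi\delta=\sum k_{j,t}D_j(t)$. Since $\delta$ is vertical, $\sum k_{j,t}\,t=0$. By \eqref{eq:I}, all $k_{j,t}$ vanish.

\smallskip
\emph{Step 2. Let $c$ be a path in $M\setminus\Sigma$ from $x$ to $Z$. Then $\hat c=c-\iota c-\rho c+\sigma c$ is a cycle, and its intersection number with every vertical saddle connection $\delta$ is zero.}

The chain $\hat c=(1-\iota)(1-\rho)c$ is a cycle because $\iota$ fixes one end of $c$ and $\rho$ fixes the other. We have $\iota\hat c=\rho\hat c=-\hat c$. Since $\iota$ preserves the orientation of $M$ and $\rho$ reverses it,
$$
\hat c\cdot\iota\delta=-\hat c\cdot\delta,\qquad
\hat c\cdot\rho\delta=\hat c\cdot\delta,\qquad
\hat c\cdot\sigma\delta=-\hat c\cdot\delta.
$$
Hence $4\,\hat c\cdot\delta=\hat c\cdot\Pi\delta=0$.

\smallskip
\emph{Step 3. A path with the fewest crossings has none.}

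Consider paths in $M\setminus\Sigma$ from $x$ to $Z\setminus W$ which meet $W$ transversally and finitely many times. If $x\in W$, the starting point counts as one meeting. Let $c$ be such a path with the fewest meetings, and suppose that it meets a saddle connection $\delta\subset W$.

First, $c$ meets $\bigcup_{h\in H}h\delta$ only once. Otherwise $c(t_1)\in h_1\delta$ and $c(t_2)\in h_2\delta$ for some $t_1<t_2$. Follow $c$ up to time $t_1$, run alongside $h_1\delta$ to the point $h_1h_2c(t_2)$, and continue with the image under $h_1h_2$ of the rest of $c$. This replaces at least two meetings by at most one.

Second, neither $\rho$ nor $\sigma$ preserves $\delta$. Suppose that one of them does. Then $x\notin\delta$, for otherwise $\iota$ would reverse $\delta$, and $x$ would be its midpoint and be fixed by all of $H$. If $\rho$ preserves $\delta$, then $Z$ crosses $\delta$ at its midpoint. We can then leave $c$ just before it meets $\delta$ and run alongside $\delta$ to $Z$. If $\sigma$ preserves $\delta$, then it fixes $\delta$ pointwise and exchanges its two sides. We can then apply $\sigma$ to the part of $c$ after the meeting and push the new path off $\delta$. In both cases the number of meetings decreases.

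So the stabilizer of $\delta$ in $H$ is $\{1\}$ or $\{1,\iota\}$. In the first case $c$ is the only one of the four paths in $\hat c$ which meets $\delta$, and $\hat c\cdot\delta=\pm1$. In the second case only $c$ and $\iota c$ meet $\delta$. If they meet it at $x$, then $c-\iota c$ is a path which crosses $\delta$ once, and $\hat c\cdot\delta=\pm1$. If not, then $c$ and $-\iota c$ cross $\delta$ with the same sign, because $\iota$ reverses $\delta$, and $\hat c\cdot\delta=\pm2$. Each case contradicts Step 2. Hence $c$ avoids $W$.
\end{proof}

We can now prove the theorem. Take a polygon in $\mathcal U$, placed as above. Every small change of $e_1,\dots,e_m$ gives another polygon in $\mathcal U$; for odd $d$ the lengths of the base and of the axis adjust accordingly. Let $N$ be a large power of two. Keeping $e_1$ horizontal if $d$ is even, choose the $e_j$ so that
\begin{itemize}
\item their arguments lie in $\frac\pi N\Zz$, and some angle of $P$ is an odd multiple of $\pi/N$;
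\item their lengths are linearly independent over the algebraic numbers.
\end{itemize}
Then $N(P)=N$, and $G$ is dihedral of order $2N$.

Each element of $T_j$ has the form $|e_j|\cos(k\pi/N)$ with $0\le k<N/2$. Now $\cos(k\pi/N)$ is a rational polynomial of degree $k$ in $\cos(\pi/N)$. The latter number has degree $N/2$ over $\Qq$, because $N$ is a power of two. So these $N/2$ cosines are linearly independent over $\Qq$, and \eqref{eq:I} holds.

The surface $M$ is compact, so it has finitely many vertical cylinders. By Poincar\'e recurrence and (a), they cover almost all of $Z$. Thus Proposition~\ref{prop:centres} applies.

There are $2N/|\Gamma|\ge N/2$ centres. The centre of the cell $gK$ lies in $Z$ if and only if $g^{-1}\rho g\in\Gamma$. For even $d$ this never happens. For odd $d$, the group $\Gamma$ contains two reflections and the centralizer of $\rho$ has order four, so it happens for at most eight elements $g$, that is, for at most two cells. By Proposition~\ref{prop:centres}, (b) and (c), at least $N/4-1$ vertical cylinders contain an unfolded spoke. By (d), the spokes lie in at least $(N/4-1)/4\ge N/32$ periodic cylinders of $P$. These are $\lambda$-stable by Proposition~\ref{prop:spoke}.\hfill$\Box$

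\subsection{Proof of Theorem~\ref{thm:explicit}}

We keep the notation of Section~\ref{sec:lower}. In both cases $K$ is a parallelogram with angle $\alpha$, and $\alpha/\pi$ is irrational. For the triangle, scale so that the legs have length $1$, and put $v_n=e^{i(n+1/2)\alpha}$ for $n\in\Zz$. For the parallelogram, put $v_n=e^{in\alpha}$ for even $n$ and $v_n=we^{in\alpha}$ for odd $n$. The edge vectors of $M$ are the $\pm v_n$. The cells form a chain $(K_n)_{n\in\Zz}$, where $K_n$ has sides $\pm v_{n-1}$ and $\pm v_n$. The cells $K_n$ and $K_{n+1}$ share the two edges with vectors $\pm v_n$, and $\iota$ exchanges these edges. For the triangle, $Z$ is the horizontal diagonal of $K_0$, which consists of two copies of the axis. For the parallelogram, $Z$ consists of the two horizontal edges.

The numbers $\re v_n$ with $n\ge0$ are polynomials of different degrees in $\cos(\alpha/2)$, with coefficients in $\Qq$ for the triangle and in $\Qq(w)$ for the parallelogram. By hypothesis $\cos(\alpha/2)$ is transcendental over this field. So \eqref{eq:I} holds.

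\smallskip
\emph{The vertical cylinders cover almost all of $Z$.} This is the argument of \cite{CHK}. Given $\varepsilon>0$, choose $n<0<n'$ with $|\re v_n|<\varepsilon$ and $|\re v_{n'}|<\varepsilon$. The region $K_{n+1}\cup\dots\cup K_{n'}$ contains $Z$, has finite area, and is bounded by four edges of total horizontal width less than $4\varepsilon$. Follow the points of $Z$ upwards. Those which reach the boundary of the region before returning to $Z$ have measure less than $4\varepsilon$. Those which stay in the region forever without returning sweep out disjoint half-lines, so they have measure zero. Only countably many hit $\Sigma$. As $\varepsilon$ is arbitrary, almost every point returns to $Z$, and (a) applies.

\smallskip
\emph{Infinitely many vertical cylinders meet $Z$.} At most one centre lies in $Z$. If only finitely many cylinders met $Z$, they would contain infinitely many centres by Proposition~\ref{prop:centres}. This contradicts (b).

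\smallskip
\emph{Every vertical cylinder contains a centre.} We use the standard argument for hyperelliptic surfaces. The surface $M\setminus\Sigma$ deformation retracts onto the dual graph of the cells. This graph is a chain of double edges, and $\iota$ fixes its vertices and exchanges the two edges of each pair. So $\iota$ acts as $-1$ on $H_1(M\setminus\Sigma)$. Let $\ell$ be the middle geodesic of a vertical cylinder, and let $\ell'$ be its image under $\iota$. When both are oriented upwards, they are homologous in $M\setminus\Sigma$.

If $\ell\ne\ell'$, they are disjoint, so they bound a compact subsurface of $M\setminus\Sigma$. This subsurface is flat and orientable with geodesic boundary, so by the Gauss--Bonnet theorem it is an annulus. Then $\ell$ and $\ell'$ are both the middle geodesic of the same cylinder, which is absurd. Hence $\iota$ maps $\ell$ to itself, reversing its direction. It therefore fixes a point of $\ell$, and this point is a centre.

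\smallskip
By (c) and (d), the spokes of $P$ lie in infinitely many periodic cylinders. For the triangle, the spokes that we have found end on the axis. Proposition~\ref{prop:spoke} completes the proof.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:none}}

The polygon $P_a$ is invariant under the rotation $R(x,y,z)=(z,x,y)$. It has three sides on which $x$ is constant, which we call $x$-sides:
\begin{align*}
A&:\ x=0,\quad a<y<2a+1,\\
B&:\ x=1,\quad 0<y<a,\\
C&:\ x=a,\quad a+1<y<a+2\quad(\text{that is, }0<z<1).
\end{align*}
The $y$-sides and $z$-sides are their images under $R$ and $R^2$. A particle can hit an $x$-side only while $x$ is decreasing, and likewise for $y$ and $z$. We write velocities, up to a positive factor, as triples with sum zero.

Suppose that $q$ is a $\lambda$-stable orbit. Place $P_a$ with one side horizontal, and let $v$ be the holonomy of a lift of $q$ to $M(P_a,\{1\})$. Up to a common real factor, all edge vectors and their conjugates lie in the field $\Qq(\mu_6)(a)$. By Lemma~\ref{lem:angles}, $v/\bar v$ is a root of unity in this field. As $a$ is transcendental, $v/\bar v\in\mu_6$. So $q$ is parallel or perpendicular to a side. We exclude both cases.

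\smallskip
\emph{Orbits parallel to a side.} After reversing time if necessary, the velocity runs cyclically through $(1,0,-1)$, $(0,-1,1)$ and $(-1,1,0)$. Start on an $x$-side with velocity $(1,0,-1)$, go to the next collision, which is on a $z$-side, and apply $R$. We are again on an $x$-side with velocity $(1,0,-1)$. This defines a map $\Psi=R\Phi$ with $\Psi^3=\Phi^3$. Write $A(y)$, $B(y)$, $C(y)$ for the points of the $x$-sides with second coordinate $y$. Then $\Psi$ is given by
$$
\begin{array}{ll}
A(y)\mapsto A(2a+2-y),\quad& a<y<a+1,\\
A(y)\mapsto B(2a+1-y),& a+1<y<2a+1,\\
B(y)\mapsto C(a+2-y),& 0<y<1,\\
B(y)\mapsto A(2a+2-y),& 1<y<a,\\
C(y)\mapsto A(2a+2-y),& a+1<y<a+2.
\end{array}
$$
Every orbit of $\Psi$ visits the interval $J=\{A(a+1+u):0<u<a\}$. For $u<a-1$ we have
$$
A(a+1+u)\mapsto B(a-u)\mapsto A(a+2+u),
$$
and for $u>a-1$ we have
$$
A(a+1+u)\mapsto B(a-u)\mapsto C(2+u)\mapsto A(2a-u)\mapsto A(2+u).
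$$
So the first return map to $J$ is $u\mapsto u+1\pmod a$. Since $a$ is irrational, there is no periodic orbit in this case.

\smallskip
\emph{Orbits perpendicular to a side.} A particle with velocity $(-2,1,1)$ hits an $x$-side perpendicularly. A particle with velocity $(2,-1,-1)$ hits a $y$-side or a $z$-side obliquely, and leaves it with velocity $(1,1,-2)$ or $(1,-2,1)$. The same holds after permuting the coordinates cyclically. Hence $q$ is an orbit of the kind considered in Lemma~\ref{lem:legs}.

By symmetry we may assume that its oblique collision point $Q=(x,y,z)$ is on an $x$-side. One segment leaves $Q$ in the direction $(1,-2,1)$ and ends on a $y$-side. The other leaves $Q$ in the direction $(1,1,-2)$ and ends on a $z$-side. Their lengths are $t_1=y-y_*$ and $t_2=z-z_*$, where $y_*,z_*\in\{0,1,a\}$ are the levels of these two sides. We show that $t_1\ne t_2$.

\begin{enumerate}
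\item Let $Q\in A$. The second segment has $y>1$ throughout, so it misses the side $z=a$. It reaches the level $z=1$ with first coordinate $(z-1)/2<a$, so it ends there, and $t_2=2a+1-y$. The first segment reaches the level $y=a$ with first coordinate $(y-a)/2$. If $y<a+2$ it ends there, and $t_1<2<a-1<t_2$. If $y=a+2$ it hits a vertex. If $y>a+2$ it continues, and reaches the level $y=1$ with third coordinate $2a+\frac32-\frac y2>a$. So it misses that side too, and $t_1=y>a+2>t_2$.
\item Let $Q\in B$. Then $t_1\le y<a$. The second segment reaches the level $z=a$ with second coordinate $(a+1+y)/2>1$, so it does not end there. Hence $t_2\ge z-1=2a-y>a$.
\item Let $Q\in C$. Then $t_2\le z<1<y-a\le t_1$.
\end{enumerate}

In every case $t_1\neq t_2$, which contradicts Lemma~\ref{lem:legs}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{CHK} B.~Cipra, R.~Hanson and A.~Kolan, \emph{Periodic trajectories in right-triangle billiards}, Phys. Rev. E \textbf{52} (1995), 2066--2071.

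\bibitem{DZ} R.~Dvornicich and U.~Zannier, \emph{On sums of roots of unity}, Monatsh. Math. \textbf{129} (2000), 97--108.

\bibitem{Forni} G.~Forni, \emph{Existence of a periodic orbit for billiards in polygons}, arXiv:2606.10102 (2026).

\bibitem{GT} J.~P.~Gaiv\~ao and S.~Troubetzkoy, \emph{$\lambda$-stability of periodic billiard orbits}, arXiv:1611.07241 (2016).

\bibitem{GSV} G.~A.~Galperin, A.~M.~Stepin and Ya.~B.~Vorobets, \emph{Periodic billiard trajectories in polygons: generating mechanisms}, Russian Math. Surveys \textbf{47} (1992), no.~3, 5--80.

\bibitem{GZ} G.~Galperin and D.~Zvonkine, \emph{Periodic billiard trajectories in right triangles and right-angled tetrahedra}, Regul. Chaotic Dyn. \textbf{8} (2003), 29--44.

\bibitem{Hooper} W.~P.~Hooper, \emph{Periodic billiard paths in right triangles are unstable}, Geom. Dedicata \textbf{125} (2007), 39--46.

\bibitem{HS} W.~P.~Hooper and R.~E.~Schwartz, \emph{Billiards in nearly isosceles triangles}, J. Mod. Dyn. \textbf{3} (2009), 159--231.

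\bibitem{Keane} M.~Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.

\bibitem{Mann} H.~B.~Mann, \emph{On linear relations between roots of unity}, Mathematika \textbf{12} (1965), 107--117.

\bibitem{MPS} R.~Markarian, E.~Pujals and M.~Sambarino, \emph{Pinball billiards with dominated splitting}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1757--1786.

\bibitem{MT} H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of Dynamical Systems, vol.~1A, North-Holland, 2002, 1015--1089.

\bibitem{T1} S.~Troubetzkoy, \emph{Periodic billiard orbits in right triangles}, Ann. Inst. Fourier \textbf{55} (2005), 29--46.

\bibitem{T2} S.~Troubetzkoy, \emph{Periodic billiard orbits in right triangles II}, arXiv:math/0505637 (2005).

\end{thebibliography}

\end{document}
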